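\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sy}{\mathfrak{S}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Id}{Id}

\begin{document}

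\title[Tensor powers and Fock space]{Tensor powers and the categorification of Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Yacobi proved that the limit of the categories of polynomial representations of the general linear groups categorifies the Fock space representation of the affine Lie algebra. We give a short proof of their theorem, valid in every characteristic. A natural transformation between exact functors on this category amounts to a family of equivariant maps between their values on the tensor powers. The adjunctions, the Hecke relations and the weight decomposition therefore all come from elementary identities for symmetric groups, and the action on the Grothendieck group can be read off from Pieri's rule.
\end{abstract}

\maketitle

\section{Introduction}

The ring of symmetric functions has two basic operators, which add a box to the partition indexing a Schur function and remove a box from it. Sorting the boxes by their content modulo $p$ splits these operators into the Chevalley generators of an affine Lie algebra. The resulting representation is the Fock space. This paper gives a short account of its categorification by polynomial representations.

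More precisely, let $\ff$ be an algebraically closed field of characteristic $p\geq 0$, and let $\g$ be $\widehat{\mathfrak{sl}}_p$ if $p>0$ and $\mathfrak{sl}_\infty$ if $p=0$. The categories of polynomial representations of the groups $GL_n(\ff)$ have a limit $\M$, which is equivalent to the category of strict polynomial functors of \cite{FS}. It carries a functor $F$, given by tensoring with the standard representation, and a functor $E$, given by a summand of restriction from $GL_{n+1}$ to $GL_n$. The main theorem of Hong and Yacobi \cite{HY1} says that $E$ and $F$, with explicit endomorphisms $X$ of $E$ and $T$ of $E^2$, define a categorical action of $\g$ in the sense of Chuang and Rouquier \cite{CR,R}, and that the Grothendieck group is the Fock space. We prove this statement, for the same functors and endomorphisms, as Theorem \ref{main}. The case $p=2$, which is asserted but left out of the proofs in \cite{HY1,HTY}, needs no separate treatment.

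The proof has two steps. The first uses the definition of the Schur algebra as the $\Sy_d$-invariants in $W\otimes W^*$, where $W$ is tensor space. An exact functor preserves invariants, so equivariant maps on $W$ extend uniquely to natural transformations (Lemma \ref{extension}). On tensor powers, $E$ and $F$ are restriction and induction for symmetric groups. Hence Frobenius reciprocity gives both adjunctions, and the relations among the Jucys--Murphy elements $J_k$ give the Hecke relations. In the second step we extend the central polynomial $\prod_k(u-J_k)$ in the same way, and evaluate it on one vector of tensor space. This decomposes $\M$ by weights and identifies $E_i$ and $F_i$ as components of $E$ and $F$.

The results that we import are the classical facts in Proposition \ref{classical}, the Pieri and branching rules for Schur functions, and the existence of the Fock space representation. In particular we do not assume the categorification theorem for symmetric groups.

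The original proof \cite{HY1} uses polynomial induction and duality for the adjunctions, computations in enveloping algebras for $X$ and $T$, Weyl filtrations and Casimir operators for the Grothendieck group, and Donkin's description of the blocks \cite{D} for the weight decomposition. Hong, Touz\'e and Yacobi \cite{HTY} gave a second proof, in which the adjunctions come from polynomial bifunctors. Losev's lectures \cite{L} give a concise treatment based on Weyl filtrations, the Casimir operator and the linkage principle. None of these tools is needed below.

Several of our ideas have earlier sources. That identities between natural transformations can be tested on tensor powers is used in \cite{HTY}, and the compatibility of the categorical actions for $GL_n$ and $\Sy_d$ is proved in \cite{HY2}. Shan \cite{S} transports structure from Hecke algebras to Cherednik algebras through a functor that is fully faithful on projectives, and she defines $E_i$ and $F_i$ by lifting the Jucys--Murphy polynomial to the centre. See Wada \cite{W} for cyclotomic $q$-Schur algebras. Closest to our first step, Munasinghe and Webster \cite{MW} lift a Heisenberg action to Schur algebras of type B by the same full faithfulness, and then obtain a Kac--Moody action from the theory of \cite{BSW}. Lemma \ref{extension} is a non-monoidal counterpart of a recent lemma of Touz\'e \cite[Lemma 3]{T}, whose proof passes through divided powers and the injectivity of tensor powers. The use of symmetric polynomials in the $J_k$ to separate blocks goes back to Murphy \cite{Mu}. Our contribution is to carry out the lifting directly from the definition of the Schur algebra, and to derive the whole theorem from it with no theory of highest weight covers or Heisenberg categories.

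\section{Preliminaries}

This section fixes notation and states the classical results that we use. All modules are finite dimensional and all functors are $\ff$-linear. For a functor $K$ and a natural transformation $\theta$, the transformation $K\theta$ has components $K(\theta_M)$, and $\theta K$ has components $\theta_{KM}$.

\subsection{The general linear group}

Let $b_1,\dots,b_n$ be the standard basis of $\ff^n$, let $G_n=GL_n(\ff)$, and let $x_{ij}$ be the matrix units in its Lie algebra. Write $\M_n(d)$ for the category of polynomial $G_n$-modules of degree $d$, and $\M_n=\bigoplus_d\M_n(d)$. For a $G_{n+1}$-module $M$, let $R_jM$ be the subspace on which $\mathrm{diag}(1,\dots,1,t)$ acts by $t^j$. This defines exact functors $R_j:\M_{n+1}\to\M_n$. The group $\Sy_d$ acts on $(\ff^n)^{\otimes d}$ on the right by permuting the factors.

\begin{proposition}\label{classical}
\begin{enumerate}
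\item \cite[\S\S2.4, 2.6]{G} The category $\M_n(d)$ is equivalent to the category of left modules over the Schur algebra $\End_{\Sy_d}((\ff^n)^{\otimes d})$. Under this equivalence $(\ff^n)^{\otimes d}$ is the tautological module.
\item \cite[\S6.5]{G} If $n\geq d$, then $R_0:\M_{n+1}(d)\to\M_n(d)$ is an equivalence.
\item \cite[II.2, II.5.11]{J} Let $\lambda$ be a partition of $d\leq n$. The Weyl module $V_n(\lambda)$ is generated by its $\lambda$-weight space, which is a line stable under the upper triangular matrices. It maps onto every module generated by such a line of weight $\lambda$. Its character is the Schur polynomial $s_\lambda(t_1,\dots,t_n)$. Its head $L_n(\lambda)$ is simple of highest weight $\lambda$, and these heads are all the simple objects of $\M_n(d)$.
\end{enumerate}
\end{proposition}

\subsection{The symmetric group}\label{symmetric}

Put $\rho_j=(j,j+1)$ and $J_k=\sum_{j<k}(j,k)\in\ff\Sy_d$. The element $J_k$ centralizes $\Sy_{k-1}$, so the $J_k$ commute with one another. Moreover $\rho_j$ commutes with $J_k$ for $k\neq j,j+1$, and $J_{j+1}=\rho_jJ_j\rho_j+\rho_j$. Thus
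\begin{equation}\label{JM}
J_{j+1}\rho_j-\rho_jJ_j=1=\rho_jJ_{j+1}-J_j\rho_j .
\end{equation}
It follows that $\rho_j$ commutes with $J_j+J_{j+1}$ and with $J_jJ_{j+1}$. So the coefficients of
$$
z_d(u)=(u-J_1)\cdots(u-J_d)
$$
are central in $\ff\Sy_d$.

Let $\R=\bigoplus_{d\geq0}\ff\Sy_d\text{-mod}$. Let $E':\R\to\R$ be restriction from $\Sy_d$ to $\Sy_{d-1}$ (zero if $d=0$), and let $F'$ be induction from $\Sy_d$ to $\Sy_{d+1}$. By Frobenius reciprocity, $F'$ is both left and right adjoint to $E'$. Multiplication by $J_d$, by $-\rho_{d-1}$ and by $z_d(u)$ on $\Sy_d$-modules defines endomorphisms $X'$ of $E'$, $T'$ of $E'^2$, and (coefficient by coefficient) $z'(u)$ of the identity functor. The factorization $z_d(u)=(u-J_d)z_{d-1}(u)$ reads
\begin{equation}\label{factor'}
E'z'(u)=(u-X')\circ z'(u)E'.
\end{equation}

\subsection{Kac--Moody algebras in type A}

Let $I=\Z/p\Z$, regarded as a subring of $\ff$. The complex Kac--Moody algebra $\g$ has Chevalley generators $e_i,f_i$ and linearly independent simple roots $\alpha_i$, for $i\in I$. We write $P$ for the weight lattice and $\varpi_0$ for the fundamental weight attached to $0\in I$.

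The box in row $r$ and column $l$ of a Young diagram has \emph{content} $l-r\in I$. We write $\mu\to\lambda$ when $\lambda$ is $\mu$ with one more box, and $\mu\xrightarrow{i}\lambda$ when that box has content $i$. If $\lambda$ has $m_i$ boxes of content $i$, set
$$
\wt(\lambda)=\varpi_0-\sum_i m_i\alpha_i,\qquad c_\lambda(u)=\prod_i(u-i)^{m_i}\in\ff[u].
$$
Each of these determines the other, so we may write $c_\omega(u)=c_\lambda(u)$ for $\omega=\wt(\lambda)$.

The \emph{Fock space} $\FF$ has a basis $v_\lambda$ indexed by partitions. It is an integrable $\g$-module (see \cite{MM,LLT}) in which $v_\lambda$ has weight $\wt(\lambda)$ and
\begin{equation}\label{fock}
e_iv_\lambda=\sum_{\mu\xrightarrow{i}\lambda}v_\mu,\qquad
f_iv_\lambda=\sum_{\lambda\xrightarrow{i}\mu}v_\mu .
\end{equation}

\section{The category $\M$}

Here we recall from \cite{HY1} the definitions of $\M$, $E$ and $F$, and compute with characters.

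\subsection{The stable category}

An object of $\M(d)$ is a sequence of modules $M_n\in\M_n(d)$, $n\geq0$, with gluing isomorphisms $\beta_n:R_0M_{n+1}\to M_n$. A morphism is a sequence of module maps compatible with the gluing. Put $\M=\bigoplus_d\M(d)$. This is an abelian category, with kernels and cokernels computed in each rank $n$. By Proposition \ref{classical}(2), the functor $M\mapsto M_n$ is an equivalence $\M(d)\to\M_n(d)$ whenever $n\geq d$.

The modules $(\ff^n)^{\otimes d}$ form an object $W^d\in\M(d)$, on which $\Sy_d$ acts on the right. For a partition $\lambda$ of $d$, let $V(\lambda)$ and $L(\lambda)$ be the objects of $\M(d)$ corresponding to $V_d(\lambda)$ and $L_d(\lambda)$.

The characters of the $M_n$ are the specializations of one symmetric function $\ch M$. A symmetric function of degree $d$ is determined by its specialization to $d$ variables, so $\ch V(\lambda)=s_\lambda$. The characters of the $L(\lambda)$ are unitriangular with respect to the monomial symmetric functions. Hence $\ch$ identifies the complexified Grothendieck group $K(\M)$ with the space of symmetric functions, and the classes $[V(\lambda)]$ form a basis.

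\subsection{The functors $E$ and $F$}

Let $\sigma_n\in G_{n+2}$ fix $b_1,\dots,b_n$ and send $b_{n+1}\mapsto b_{n+2}$ and $b_{n+2}\mapsto-b_{n+1}$. It commutes with $G_n$, and conjugation by it exchanges the last two diagonal entries.

\begin{definition}
The exact functors $E,F:\M\to\M$ are given by
$$
(EM)_n=R_1M_{n+1},\qquad (FM)_n=\ff^n\otimes M_n .
$$
The gluing for $FM$ is induced by $\beta_n$, and the gluing for $EM$ is
$$
R_0R_1M_{n+2}\xrightarrow{\ \sigma_n^{-1}\ }R_1R_0M_{n+2}\xrightarrow{\ R_1\beta_{n+1}\ }R_1M_{n+1}.
$$
\end{definition}

The character of $FM$ is $s_{(1)}\ch M$, and the character of $(EM)_n$ is the coefficient of $t_{n+1}^1$ in that of $M_{n+1}$. The branching and Pieri rules for Schur functions \cite[I.5]{Mac} therefore give
\begin{equation}\label{pieri}
[EV(\lambda)]=\sum_{\mu\to\lambda}[V(\mu)],\qquad
[FV(\lambda)]=\sum_{\lambda\to\mu}[V(\mu)].
\end{equation}

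\section{Properties of $\M$}

In Section \ref{sec:ext} we describe natural transformations between exact functors on $\M$. In Section \ref{sec:lift} we use this description to carry natural transformations, with all their relations, from $\R$ to $\M$. Section \ref{sec:XT} applies it to $X'$, $T'$ and $z'(u)$.

\subsection{Natural transformations and tensor powers}\label{sec:ext}

\begin{lemma}\label{extension}
Let $G$ and $H$ be exact functors from $\M(d)$ to an $\ff$-linear abelian category. Every $\Sy_d$-equivariant morphism $\varphi:G(W^d)\to H(W^d)$ is the value at $W^d$ of a unique natural transformation $\theta:G\to H$.
\end{lemma}

\begin{proof}
Identify $\M(d)$ with the category of modules over $S=\End_{\Sy_d}(W)$, where $W=(\ff^d)^{\otimes d}$. The left $S$-module $\End_\ff(W)=W\otimes W^*$ is a finite direct sum of copies of $W$, and $S$ is its submodule of invariants for the diagonal action of $\Sy_d$. Since $G$ and $H$ preserve kernels,
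$$
G(S)=(G(W)\otimes W^*)^{\Sy_d},\qquad H(S)=(H(W)\otimes W^*)^{\Sy_d}.
$$
So $\varphi\otimes1$ restricts to a morphism $\theta_S:G(S)\to H(S)$. Any extension of $\varphi$ must take this value at $S$. Every module is a quotient of a free one, so uniqueness follows.

For existence, consider the right multiplications $S\to S$ and the evaluations $\ev_w:S\to W$, $s\mapsto sw$. Each is the restriction of a map on $W\otimes W^*$ that acts only on the factor $W^*$, and such maps commute with $\varphi\otimes 1$. Thus $\theta_S$ is compatible with all endomorphisms of the module $S$, and defines a natural transformation on free modules. By right exactness this extends, through free presentations, to a natural transformation $\theta:G\to H$. Finally,
$$
\theta_W\circ G(\ev_w)=H(\ev_w)\circ\theta_S=\varphi\circ G(\ev_w)\qquad(w\in W).
$$
The maps $\ev_w$ are jointly surjective, so $\theta_W=\varphi$.
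\end{proof}

\subsection{Lifting from the symmetric groups}\label{sec:lift}

Define a right exact functor $\Phi:\R\to\M$ by $\Phi N=W^d\otimes_{\ff\Sy_d}N$, for an $\Sy_d$-module $N$.

\begin{lemma}\label{gamma}
There are natural isomorphisms $\gamma_E:\Phi E'\to E\Phi$ and $\gamma_F:\Phi F'\to F\Phi$. In rank $n$ they are given, for $m\in N$, $v\in\ff^n$ and $w$ a tensor power element of the appropriate degree, by
$$
\gamma_E(w\otimes m)=(w\otimes b_{n+1})\otimes m,\qquad
\gamma_F\big((w\otimes v)\otimes(1\otimes m)\big)=v\otimes(w\otimes m).
$$
\end{lemma}

\begin{proof}
The space $R_1((\ff^{n+1})^{\otimes d})$ is spanned by the basis tensors with exactly one factor $b_{n+1}$. As a right $\Sy_d$-module it is therefore induced from the $\Sy_{d-1}$-module $(\ff^n)^{\otimes(d-1)}\otimes b_{n+1}$. Tensoring with $N$ over $\ff\Sy_d$ gives $\gamma_E$. This respects the gluing because $\sigma_n^{-1}b_{n+2}=b_{n+1}$. For $\gamma_F$, both sides are $W^{d+1}\otimes_{\ff\Sy_d}N$.
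\end{proof}

Let $G$ be a word in $E$ and $F$, possibly empty, and let $G'$ be the same word in $E'$ and $F'$. The rule $\gamma_{GH}=G\gamma_H\circ\gamma_GH'$ defines isomorphisms $\gamma_G:\Phi G'\to G\Phi$. We say that $\theta:G\to H$ \emph{lifts} $\theta':G'\to H'$ if
$$
\theta\Phi\circ\gamma_G=\gamma_H\circ\Phi\theta'.
$$

\begin{proposition}\label{lifting}
Every $\theta':G'\to H'$ has a unique lift $\theta$. Lifting preserves identities, linear combinations and composition. For any word $K$, the lifts of $K'\theta'$ and $\theta'K'$ are $K\theta$ and $\theta K$.
\end{proposition}

\begin{proof}
Put $\eta=\gamma_H\circ\Phi\theta'\circ\gamma_G^{-1}:G\Phi\to H\Phi$. The functor $\Phi$ sends the regular module $\ff\Sy_d$ to $W^d$, and its right multiplications to the action of $\Sy_d$ on $W^d$. So the value of $\eta$ at $\ff\Sy_d$ is equivariant. By Lemma \ref{extension} there is a unique $\theta$ for which $\theta\Phi$ and $\eta$ agree on all the regular modules. They then agree on all of $\R$, because $G\Phi$ is right exact.

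The second assertion is immediate from the definition. The third follows from the naturality of $\gamma_K$ and of $\theta$, respectively:
\begin{align*}
K\theta\Phi\circ\gamma_{KG}&=K\gamma_H\circ K\Phi\theta'\circ\gamma_KG'=\gamma_{KH}\circ\Phi K'\theta',\\
\theta K\Phi\circ\gamma_{GK}&=H\gamma_K\circ\theta\Phi K'\circ\gamma_GK'=\gamma_{HK}\circ\Phi\theta'K'.\qedhere
\end{align*}
\end{proof}

Consequently, any identity on $\R$ built from these operations also holds for the lifts.

\begin{corollary}\label{adjoint}
The functor $F$ is both left and right adjoint to $E$.
\end{corollary}

\begin{proof}
Lift the units and counits of the two adjunctions between $E'$ and $F'$. The triangle identities are preserved.
\end{proof}

\subsection{The endomorphisms $X$, $T$ and $z(u)$}\label{sec:XT}

Let $X\in\End(E)$, $T\in\End(E^2)$ and $z(u)$ be the lifts of $X'$, $T'$ and $z'(u)$. On $W^d$, the polynomial $z(u)$ acts as right multiplication by $z_d(u)$. Lifting \eqref{factor'} gives
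\begin{equation}\label{factor}
Ez(u)=(u-X)\circ z(u)E.
\end{equation}
The next proposition shows that $X$ and $T$ are the endomorphisms considered in \cite{HY1}.

\begin{proposition}\label{explicit}
For all $M$ and $n$, the endomorphism $X$ acts on $(EM)_n=R_1M_{n+1}$ by
$$
X_n=\sum_{i=1}^nx_{n+1,i}\,x_{i,n+1}-n,
$$
and $T$ acts on $(E^2M)_n=R_1R_1M_{n+2}$ by $\sigma_n$.
\end{proposition}

\begin{proof}
The operators $X_n$ and $\sigma_n$ preserve the indicated weight spaces. So they are natural endomorphisms of the exact functors $M\mapsto(EM)_n$ and $M\mapsto(E^2M)_n$, taken with values in vector spaces. By the uniqueness in Lemma \ref{extension}, we may assume $M=W^d$. All four operators commute with $\Sy_d$, so it suffices to compare them on the generators $w\otimes b_{n+1}$ and $w\otimes b_{n+1}\otimes b_{n+2}$, where $w$ involves only $b_1,\dots,b_n$. We have
\begin{gather*}
X_n(w\otimes b_{n+1})=\sum_{i=1}^n(x_{n+1,i}w)\otimes b_i=(w\otimes b_{n+1})J_d,\\
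\sigma_n(w\otimes b_{n+1}\otimes b_{n+2})=-(w\otimes b_{n+1}\otimes b_{n+2})\rho_{d-1}.
\end{gather*}
By the formula for $\gamma_E$, the right hand sides are the values of $X$ and $T$.
\end{proof}

\section{Categorifying the Fock space}

We recall the definition of a categorical action in Section \ref{sec:def}, and verify its axioms for $\M$ in Section \ref{sec:main}.

\subsection{The definition of $\g$-categorification}\label{sec:def}

The degenerate affine Hecke algebra $\bar H_r$ has commuting generators $y_1,\dots,y_r$, and generators $\tau_1,\dots,\tau_{r-1}$ satisfying the Coxeter relations of $\Sy_r$. The remaining relations are
$$
\tau_ky_j=y_j\tau_k\quad(j\neq k,k+1),\qquad \tau_ky_{k+1}-y_k\tau_k=1.
$$
We use Rouquier's definition \cite{R}, in the form given in \cite{HY1}.

\begin{definition}\label{def}
A \emph{$\g$-categorification} on an $\ff$-linear abelian category $\V$ consists of
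\begin{enumerate}
\item exact endofunctors $E$ and $F$, with $E$ left adjoint to $F$;
\item endomorphisms $X\in\End(E)$ and $T\in\End(E^2)$;
\item a decomposition $\V=\bigoplus_{\omega\in P}\V_\omega$.
\end{enumerate}
Let $X^\vee\in\End(F)$ correspond to $X$ under the adjunction. For $a\in\ff$, let $E_a\subset E$ and $F_a\subset F$ be the generalized $a$-eigenspaces of $X$ and $X^\vee$. The axioms are:
\begin{enumerate}
\setcounter{enumi}{3}
\item $E=\bigoplus_{i\in I}E_i$;
\item the operators $[E_i]$ and $[F_i]$ make $K(\V)$ an integrable $\g$-module;
\item $E_i\V_\omega\subset\V_{\omega+\alpha_i}$ and $F_i\V_\omega\subset\V_{\omega-\alpha_i}$;
\item $F$ is also left adjoint to $E$;
\item for every $r$, the assignments $y_k\mapsto E^{r-k}XE^{k-1}$ and $\tau_k\mapsto E^{r-k-1}TE^{k-1}$ define a homomorphism $\bar H_r\to\End(E^r)$.
\end{enumerate}
\end{definition}

\subsection{The $\g$-categorification on $\M$}\label{sec:main}

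\subsubsection{The Hecke relations}

\begin{proposition}\label{hecke}
The endomorphisms $X$ and $T$ satisfy axiom (8).
\end{proposition}

\begin{proof}
By Proposition \ref{lifting}, it suffices to check this for $X'$ and $T'$. On the $r$-fold restriction of an $\Sy_d$-module, $y_k$ acts by $J_{d-k+1}$ and $\tau_k$ acts by $-\rho_{d-k}$. The relation $\tau_ky_{k+1}-y_k\tau_k=1$ is the first equality of \eqref{JM}, with $j=d-k$. The others are the Coxeter relations and the commutation rules of Section \ref{symmetric}.
\end{proof}

\subsubsection{The weight decomposition}

The following is the classical computation of Jucys--Murphy eigenvalues (cf.\ \cite{Mu}), carried out on a highest weight vector.

\begin{lemma}\label{scalar}
The polynomial $z(u)$ acts on $V(\lambda)$, and hence on $L(\lambda)$, by the scalar $c_\lambda(u)$.
\end{lemma}

\begin{proof}
We work in rank $d=|\lambda|$. Number the boxes of $\lambda$ by $1,\dots,d$, going down each column and taking the columns from left to right. Let $w_0\in(\ff^d)^{\otimes d}$ be the basis tensor whose $k$-th factor is $b_r$ when box $k$ lies in row $r$. For a set $C$ of boxes, let $A_C$ be the sum of $\sgn(g)g$ over the permutations $g$ of $C$. Put
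$$
w=w_0\prod_{\text{columns }C}A_C .
$$
This is the tensor product of the alternating tensors $b_1\wedge\dots\wedge b_{|C|}$. So it spans a line of weight $\lambda$ that is stable under the upper triangular matrices.

Let box $k$ lie in row $r$ and column $l$. Each of the $r-1$ transpositions $(j,k)$ with $j$ above $k$ multiplies $w$ by $-1$. Now let $C$ be one of the $l-1$ columns to the left of $k$, and write $w=w'A_C$, where $w'$ is obtained by omitting $A_C$ from the product. In every basis tensor occurring in $w'$, the $|C|+1$ factors in the positions $C\cup\{k\}$ lie among $b_1,\dots,b_{|C|}$. Two of them coincide, so
$$
w\Big(1-\sum_{j\in C}(j,k)\Big)=w'A_{C\cup\{k\}}=0 .
$$
Each such column thus contributes $w$ to $wJ_k$. Altogether $wJ_k=(l-r)w$, and so $z(u)$ acts on $w$ by $c_\lambda(u)$.

The coefficients of $z(u)$ act on $V_d(\lambda)$ by scalars, since they preserve its generating weight line. By Proposition \ref{classical}(3) there is a homomorphism $V_d(\lambda)\to(\ff^d)^{\otimes d}$ whose image contains $w$. Naturality of $z(u)$ now identifies the scalars.
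\end{proof}

Let $\M_\omega$ be the full subcategory of objects all of whose composition factors $L(\lambda)$ have $\wt(\lambda)=\omega$.

\begin{corollary}\label{decomposition}
We have $\M=\bigoplus_{\omega\in P}\M_\omega$, and $V(\lambda)\in\M_{\wt(\lambda)}$.
\end{corollary}

\begin{proof}
The coefficients of $z(u)$ are endomorphisms of the identity functor, so they commute with all morphisms. Their joint generalized eigenspaces therefore decompose $\M$. By Lemma \ref{scalar}, the eigenvalues that occur are the $c_\omega(u)$, the summand belonging to $c_\omega(u)$ is $\M_\omega$, and $V(\lambda)$ lies in the stated summand.
\end{proof}

\subsubsection{The functors $E_i$ and $F_i$}

\begin{proposition}\label{components}
If $a\notin I$, then $E_a=F_a=0$. If $i\in I$ and $M\in\M_\omega$, then $E_iM$ is the component of $EM$ in $\M_{\omega+\alpha_i}$, and $F_iM$ is the component of $FM$ in $\M_{\omega-\alpha_i}$.
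\end{proposition}

\begin{proof}
Let $M\in\M_\omega$ and $a\in\ff$, and suppose that $E_aM$ has a nonzero component in $\M_{\omega'}$. Choose a simple subobject $L$ of this component that is killed by $X-a$. By \eqref{factor} and Lemma \ref{scalar}, $Ez(u)$ acts on $L$ by $(u-a)c_{\omega'}(u)$. On the other hand, the coefficients of $z(u)-c_\omega(u)$ are nilpotent on $M$, and they remain so after applying $E$. Hence
$$
c_\omega(u)=(u-a)\,c_{\omega'}(u).
$$
This forces $a\in I$ and $\omega'=\omega+\alpha_a$. Since $EM=\bigoplus_aE_aM$ and the $\alpha_i$ are distinct, the assertions about $E$ follow.

The adjunction isomorphism $\Hom(EN,M)\cong\Hom(N,FM)$ intertwines the actions of $X$ and $X^\vee$. Taking generalized eigenspaces gives
$$
\Hom(E_aN,M)\cong\Hom(N,F_aM).
$$
For $N\in\M_{\omega'}$, the left side vanishes unless $a\in I$ and $\omega'=\omega-\alpha_a$. Taking for $N$ the components of $F_aM$ proves the assertions about $F$.
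\end{proof}

\subsubsection{The main theorem}

\begin{theorem}[Hong--Yacobi]\label{main}
In any characteristic $p\geq0$, the adjoint pair $(E,F)$, the endomorphisms $X=(X_n)$ and $T=(\sigma_n)$, and the decomposition $\M=\bigoplus_{\omega\in P}\M_\omega$ form a $\g$-categorification on $\M$. The linear map
$$
K(\M)\to\FF,\qquad [V(\lambda)]\mapsto v_\lambda,
$$
is an isomorphism of $\g$-modules, and it sends $K(\M_\omega)$ onto the $\omega$-weight space.
\end{theorem}

\begin{proof}
Corollary \ref{adjoint} gives (1) and (7) of Definition \ref{def}. Proposition \ref{explicit} gives (2), and Corollary \ref{decomposition} gives (3). Axioms (4) and (6) are contained in Proposition \ref{components}, and (8) is Proposition \ref{hecke}.

By Corollary \ref{decomposition}, the classes $[V(\mu)]$ with $\wt(\mu)=\omega$ form a basis of $K(\M_\omega)$. By Proposition \ref{components}, $[E_iV(\lambda)]$ and $[F_iV(\lambda)]$ are obtained from the sums \eqref{pieri} by keeping the terms of weight $\wt(\lambda)+\alpha_i$ and $\wt(\lambda)-\alpha_i$, respectively. These are the terms in which the removed or added box has content $i$. Thus $[E_i]$ and $[F_i]$ act by the formulas \eqref{fock}. This identifies $K(\M)$ with the integrable module $\FF$, and proves (5).
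\end{proof}

We close with two comparisons with \cite{HY1}. Neither is needed for the theorem.

\begin{remark}
In \cite{HY1} the $F_i$ are also described as the generalized eigenspaces of the operator $Y=\sum_{i,j}x_{ij}\otimes x_{ji}$ on $\ff^n\otimes M_n$. This operator is the flip on $\ff^n\otimes\ff^n$. Testing on $W^d$, as in Proposition \ref{explicit}, shows that $Y$ is the lift of the endomorphism $g\otimes m\mapsto gJ_{d+1}\otimes m$ of $F'$. Hence $z(u)F=(u-Y)\circ Fz(u)$. The first paragraph of the proof of Proposition \ref{components}, applied to this identity, shows that the generalized eigenspaces of $Y$ are our $F_i$.
\end{remark}

\begin{remark}
Each nonzero $\M_\omega$ is a single block. Indeed, Schur--Weyl duality gives $\End(W^d)\cong(\ff\Sy_d)^{\mathrm{op}}$, so Lemma \ref{extension} identifies $\End(\Id_{\M(d)})$ with the centre of $\ff\Sy_d$. By the Brauer--Robinson theorem \cite[6.1.21, 2.7.41]{JK}, the number of blocks of $\ff\Sy_d$ is the number of distinct weights $\wt(\lambda)$ with $|\lambda|=d$. This is also the number of nonzero summands $\M_\omega$ of $\M(d)$. So we recover the description of the blocks that \cite{HY1} takes from \cite{D}.
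\end{remark}

\end{document}
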